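\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sA}{\mathcal A}
\newcommand{\sP}{\mathcal P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sR}{\mathcal R}
\newcommand{\sH}{\mathcal H}
\newcommand{\sX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Elastic wires with prescribed area]{Elastic wires with prescribed area:\\ Morse indices, stable states and generic limits}
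\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed planar critical points of the elastic energy with prescribed length and signed area, for every rotation index $\omega$, and compute their Morse indices. It follows that each class contains exactly one local minimizer. For the area preserving elastic flow with length penalization, we find all stable equilibria. There are at most two, and two can coexist precisely if $1\le|\omega|\le9$. Apart from finitely many threshold cases, they attract an open and dense set of initial data. We also prove a conjecture of Hauser, Scharrer and West on the energy profile.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma\colon\mathbb S^1\to\RR^2\cong\mathbb C$ be an immersed closed curve with arclength $s$, tangent $\tau=e^{i\theta}$, normal $\nu=i\tau$ and curvature $k=\theta_s$. Its elastic energy, length and signed area are
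\[
\sE=\frac12\int k^2\dd s,\qquad \sL=\int\dd s,\qquad \sA=-\frac12\int\langle\gamma,\nu\rangle\dd s .
\]
We write $\omega$ for the rotation index and $a=4\pi\sA/\sL^2$ for the \emph{reduced area}. By the isoperimetric inequality, $|a|<1$ unless $\gamma$ is a simply covered circle. Reversing the orientation changes the signs of $\omega$ and $\sA$, so we assume $\omega\geq0$ throughout. Curves are counted up to orientation preserving reparametrizations and rigid motions.

In \cite{L24}, L.~Langer introduced the flow
\begin{equation}\label{eq:flow}
\partial_t^\perp\gamma=\big(k_{ss}+\tfrac12k^3-\lambda k\big)_{ss}\,\nu,
\end{equation}
which decreases $\sE_\lambda=\sE+\lambda\sL$ and preserves $\sA$ and $\omega$. By \cite[Theorem 1.1]{L24}, for $\lambda>0$ every smooth initial curve has a global solution, and this solution converges smoothly, after reparametrization, to a closed curve satisfying
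\begin{equation}\label{eq:EL}
k_{ss}+\tfrac12k^3-\lambda k=p
\end{equation}
for some $p\in\RR$. This leaves open which curve is reached. Without the area constraint, the possible limits and their stability are classical. The closed planar elasticae are the coverings of the circle and of the figure eight, and each rotation index has exactly one stable representative, see \cite{LS84,LS85} and \cite{AKS13,MY23}. The purpose of this article is to obtain an equally complete answer under the area constraint.

We call a closed curve satisfying \eqref{eq:EL} for some $\lambda,p\in\RR$ an \emph{area constrained elastica}. If it is not a covered circle, then $\lambda$ and $p$ are unique, and its \emph{mode} $n$ is the length divided by the minimal period of $k$. Its \emph{index} is the Morse index of the second variation of $\sE+\lambda\sL+p\sA$ on the normal variations that preserve $\sL$ and $\sA$ to first order. It is \emph{nondegenerate} if the null space of this form consists of infinitesimal rigid motions.

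Equation \eqref{eq:EL} also describes a ring under uniform pressure \cite{TO67} and the equilibria of the flows in \cite{O07,HSW26}. Its solutions can be written in terms of elliptic functions, see for example \cite{VDM08,WT08}. Such formulas turn closedness into a transcendental equation, but they do not by themselves count the solutions or decide their stability. For $\omega=1$, Watanabe \cite{W00} proved that the minimizer with given length and area is unique if $a$ is close to $1$. Two lines of work are closest to ours. Arreaga, Capovilla, Chryssomalakos and Guven \cite{ACCG02} described, for $\omega=1$ and with the help of numerics, both kinds of branches that appear below. Matsumoto, Murai and Yotsutani \cite{MMY03,MMY13,M13} derived representation formulas for general $\omega$, and reported results on the global structure of the solution set and on the minimizers for $\omega=1$. Parts of the branch picture thus go back to these articles. To our knowledge, the Morse indices, the determination of all local minimizers and the consequences for \eqref{eq:flow} are new.

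\begin{thm}[Classification and Morse index]\label{thm:class}
Let $\omega\ge0$ and $n\geq1$. Up to scaling, the area constrained elasticae of rotation index $\omega$ and mode $n$ form the following disjoint analytic arcs.
\begin{enumerate}[(i)]
\item If $n\neq\omega$, there is a \emph{primary branch}. The reduced area maps it diffeomorphically onto the open interval with endpoints $\frac1\omega$ and $\frac1{\omega-n}$ if $\omega\geq1$, and onto $(-\frac1n,\frac1n)$ if $\omega=0$. Its curves are nondegenerate and have index
\[2|\omega-n|-2.\]
If $\omega\ge1$, they converge smoothly to the $\omega$-fold circle as $a\to\frac1\omega$.
\item If $\omega\geq1$, there is a \emph{folded branch}. Along it, $a$ decreases strictly from $\frac1{\omega+n}$ to a positive minimum and then increases strictly to $\frac1\omega$. The index is $2(\omega+n)-2$ before the turning point and $2(\omega+n)-3$ from the turning point on. Only the turning point is degenerate.
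\end{enumerate}
\end{thm}

The curves of index zero fit together to a single family. For $a\in(-1,1)$, let $\Gamma_\omega(a)$ be the curve of reduced area $a$ on the primary branch of mode $\omega+1$ if $\omega a<1$, and of mode $\omega-1$ if $\omega a>1$. For $\omega\geq1$, let $\Gamma_\omega(\frac1\omega)$ be the $\omega$-fold circle. We denote by $\mathsf E_\omega(a)$ the value of $\sL\sE$ on $\Gamma_\omega(a)$. Local minimality always refers to the $W^{2,2}$-topology.

\begin{thm}[Uniqueness of local minimizers]\label{thm:min}
Among the closed curves of given rotation index $\omega$, length, and reduced area $a\in(-1,1)$, the energy $\sE$ has exactly one local minimizer. It is the suitably scaled curve $\Gamma_\omega(a)$, and it is the global minimizer. The function $\mathsf E_\omega$ is strictly convex, and it is analytic where $\omega a\neq1$.
\end{thm}

Along \eqref{eq:flow} the length is free, and uniqueness can fail. The relevant scale invariant parameter is $\lambda\sA$. We set $\Lambda_1^+=\infty$ and
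\[
\Lambda^-_\omega=\pi\omega\Big(\tfrac32-\big(1+\tfrac1\omega\big)^2\Big)\quad(\omega\geq1),\qquad
\Lambda^+_\omega=\pi\omega\Big(\tfrac32-\big(1-\tfrac1\omega\big)^2\Big)\quad(\omega\geq2).
\]
Note that $\Lambda_\omega^->0$ if and only if $\omega\geq5$.

\begin{thm}[Stable stationary solutions]\label{thm:stable}
There are numbers $\Lambda^*_\omega$, with $\Lambda_\omega^*>\max\{0,\Lambda_\omega^-\}$ for $1\le\omega\le9$ and $\Lambda_\omega^*=\Lambda_\omega^-$ for $\omega\geq10$, such that the following holds for all $\lambda>0$ and $A\in\RR$. Consider $\sE_\lambda$ on the curves of rotation index $\omega$ and area $A$. For $\omega=0$ there is exactly one local minimizer, and it has mode $1$. For $\omega\geq1$ the local minimizers are
\begin{enumerate}[(i)]
\item one curve of mode $\omega+1$, if $\lambda A<\Lambda^*_\omega$,
\item the $\omega$-fold circle, if $A>0$ and $\Lambda^-_\omega<\lambda A\le\Lambda_\omega^+$, or if $\omega\ge10$ and $\lambda A=\Lambda^-_\omega$,
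\item one curve of mode $\omega-1$, if $\lambda A>\Lambda^+_\omega$.
\end{enumerate}
All of them are scaled curves $\Gamma_\omega(a)$. In particular, there are two local minimizers if $1\le\omega\le9$ and $\max\{0,\Lambda_\omega^-\}<\lambda A<\Lambda^*_\omega$, and there is exactly one in all other cases.
\end{thm}

We call $(\omega,\lambda A)$ \emph{exceptional} if it is one of the fourteen pairs $(\omega,\Lambda^*_\omega)$, $1\le\omega\le9$, and $(\omega,\Lambda^-_\omega)$, $5\le\omega\le9$. Let $\sX$ be the space of smooth immersions with rotation index $\omega$ and area $A$, with the $C^\infty$-topology.

\begin{thm}[Generic limits]\label{thm:generic}
Let $\lambda>0$ and let $(\omega,\lambda A)$ not be exceptional. For each curve in Theorem \ref{thm:stable}, the initial data whose solution of \eqref{eq:flow} converges to it form a nonempty open subset of $\sX$. The union of these at most two sets is dense in $\sX$.
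\end{thm}

Two classes are singled out in \cite[Section 6.4]{L24} because the limit cannot be a classical elastica, namely $\omega=0$, $A\neq0$ and $\omega\neq0$, $A=0$. In both there is a unique generic limit, of mode $\omega+1$. We also see that for $\omega=1$ and small positive area, an open set of initial data does not converge to a circle.

For $\lambda=0$, Hauser, Scharrer and West \cite{HSW26} study the \emph{energy profile}, that is, the least energy at length $L\geq2\pi$ among curves with $\omega=1$ and $\sA=\pi$. It provides their barriers for convergence and for divergence of the area constrained $L^2$-flow. The following is conjectured in \cite[Section 1]{HSW26}.

\begin{cor}[Energy profile]\label{cor:HSW}
The energy profile is analytic on $(2\pi,\infty)$ and has exactly one critical point there, which is its maximum. The maximum is attained by a solution of \eqref{eq:EL} with $\lambda=0$ and mode $2$. This curve and the circle are the only solutions with $\lambda=0$ that lie on the profile.
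\end{cor}

The proofs rest on two explicit vector fields on the space of all periodic solutions of \eqref{eq:EL}, whether or not they belong to closed curves. The first joins almost every solution to a classical elastica. A combination of the two is tangent to the branches of closed curves. Since \eqref{eq:EL} is the travelling wave equation of the modified KdV equation, these fields are elementary instances of the spectral shift and of the period preserving deformations of soliton theory \cite{GS95}. The Jacobian behind our nondegeneracy statement also occurs in the stability theory of periodic waves \cite{BJK11}. No integrable systems theory is needed below. Admitting curves that do not close allows us to continue the index from a straight line to every branch, by means of crossing forms as in \cite{RS95}.

In Section \ref{sec:per} we construct the vector fields, and in Section \ref{sec:branches} we use them to find the branches. The index is computed in Section \ref{sec:index}. Section \ref{sec:stable} treats local minimizers, and Section \ref{sec:generic} treats the flow.

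\section{Periodic solutions of the Euler--Lagrange equation}\label{sec:per}

\subsection{The space of periodic solutions}
Equation \eqref{eq:EL} has the first integral
\begin{equation}\label{eq:P}
k_s^2=P(k):=-\tfrac14k^4+\lambda k^2+2pk+C .
\end{equation}
Let $k$ be a nonconstant periodic solution with range $[m-d,m+d]$. We shift $s$ so that $k(0)=m+d$, which makes $k$ even. The numbers $m\pm d$ are simple roots of $P$, so
\[
4P(k)=\big(d^2-(k-m)^2\big)\big((k+m)^2+w\big),\qquad d>0,\quad w>-\max\{2|m|-d,0\}^2 .
\]
Conversely, each such triple $(m,d,w)$ gives a periodic solution, with
\begin{equation}\label{eq:mdw}
4\lambda=d^2+2m^2-w,\qquad 4p=m(d^2+w),\qquad 4C=(d^2-m^2)(m^2+w).
\end{equation}
Both $(\lambda,p,C)$ and $(\lambda,p,k(0))$ are local analytic coordinates on this space of solutions. Substituting $k=m+d\cos\phi$, we find the minimal period
\begin{equation}\label{eq:period}
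\ell=\int_0^{2\pi}\frac{2\dd\phi}{\sqrt{(2m+d\cos\phi)^2+w}} .
\end{equation}
We fix the scale by $\ell=2\pi$ and call the resulting surface $\sP$. It has the global coordinates $(m/d,w/d^2)$ and is connected. With $\langle\cdot\rangle$ denoting the mean over a period, we define on $\sP$
\[
\rho=\langle k\rangle,\qquad \eps=\tfrac12\langle k^2\rangle,\qquad\sigma=\lambda-\eps .
\]
By \eqref{eq:mdw}, the resolvent cubic of $P$ factors as
\begin{equation}\label{eq:Q}
Q(\mu):=\mu\big((\mu-\lambda)^2+C\big)-p^2=(\mu-m^2)\Big(\big(\mu-\tfrac{d^2-w}4\big)^2+\tfrac{d^2w}4\Big).
\end{equation}
For $w>0$ it has one real root. For $w\le0$ its roots are $m^2>\frac14(d+\sqrt{-w})^2\geq\frac14(d-\sqrt{-w})^2$, with equality only if $w=0$. In all cases the real roots are nonnegative. We mostly use the shifted cubic
\[
R(y):=-Q(\sigma-y)=y^3+gy^2+ry-q,
\]
whose coefficients are
\begin{equation}\label{eq:grq}
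g=2\eps-\sigma,\qquad r=C+\eps^2-2\sigma\eps,\qquad q=\sigma(C+\eps^2)-p^2 .
\end{equation}
Together with $\sigma$, it determines the parameters through
\begin{equation}\label{eq:recover}
2\lambda=g+3\sigma,\qquad p^2=R(\sigma),\qquad \lambda^2+C=R'(\sigma).
\end{equation}
Finally, we set
\[
N=\sigma-m^2,\qquad B=\big(\sigma-\tfrac{d^2-w}4\big)^2+\tfrac{d^2w}4 .
\]
Then $N$ is the smallest real root of $R$, $B$ is the product of the other two roots, and $q=NB$.

\begin{lem}\label{lem:compact}
A sequence in $\sP$ on which $\sigma,g,r,q$ are bounded has a subsequence that converges either in $\sP$, or smoothly to a constant $\rho$. In the second case,
\begin{equation}\label{eq:circle}
\lambda\to\tfrac32\rho^2-1,\qquad\sigma\to\rho^2-1,\qquad p\to\rho(1-\rho^2),\qquad R(y)\to y^2(y+1).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:recover}, \eqref{eq:P} and \eqref{eq:EL}, the parameters and all derivatives of $k$ are bounded. So a subsequence converges to a $2\pi$-periodic solution. If the limit is not constant, it lies in $\sP$ by continuity of $\ell$. Otherwise $d\to0$ and $m\to\rho$, and \eqref{eq:period} gives $4m^2+w\to4$. Now use \eqref{eq:mdw} and \eqref{eq:Q}.
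\end{proof}

\subsection{Two explicit deformations}
Let $J=\partial_s^2+\frac32k^2-\lambda$, so that $Jk_s=0$. For a tangent vector $X\in T_k\sP$, we write $Xk$, $X\lambda$, and so on, for the derivatives in the direction $X$.

\begin{lem}\label{lem:tangent}
Let $u\colon\RR\to\RR$ solve $Ju=c_1k+c_2$ with constants $c_1,c_2$. Then $u(\cdot+2\pi)-u\in\RR k_s$. If $u$ is $2\pi$-periodic, then $u\in Xk+\RR k_s$ for a unique $X\in T_k\sP$, and $X\lambda=c_1$, $Xp=c_2$.
\end{lem}
\begin{proof}
Since $k_{ss}(0)\ne0$, we may subtract a multiple of $k_s$ to get $u_s(0)=0$. Then $u=Xk$, where $X=(c_1,c_2,u(0))$ in the coordinates $(\lambda,p,k(0))$ on the space of solutions of all periods. Differentiating $k(s+\ell)=k(s)$ gives $u(s+2\pi)-u(s)=-(X\ell)k_s$. Uniqueness holds because $Xk$ is even and $k_s$ is odd.
\end{proof}

\begin{lem}\label{lem:ZW}
Let $\eta(s)=\int_0^s(\frac12k^2-\eps)$. The formulas
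\[
Zk=\lambda-\tfrac12k^2,\qquad Wk=\eta k_s-\tfrac12k^3+(2\lambda-\eps)k+3p
\]
define analytic vector fields on $\sP$, which act as follows.
\[
\begin{array}{c|cccccccc}
&\lambda&p&C&\rho&\eps&g&r&q\\\hline
Z&-3p&-\lambda^2-C&-2\lambda p&\sigma&-p&0&0&0\\
W&-2(C+\eps\lambda)&-(\lambda+3\eps)p&4\sigma C-6p^2&p&-C-\eps^2&-r&6q&-r^2-4gq
\end{array}
\]
\end{lem}
\begin{proof}
Both functions are even and $2\pi$-periodic. From \eqref{eq:EL} and \eqref{eq:P} we compute
\begin{gather*}
J1=\tfrac32k^2-\lambda,\qquad Jk=k^3+p,\qquad J(k^2)=3\lambda k^2+6pk+2C,\\
J(k^3)=-\tfrac32k^5+8\lambda k^3+15pk^2+6Ck,\\
J(\eta k_s)=-\tfrac34k^5+(2\lambda+\eps)k^3+3pk^2+(C-2\eps\lambda)k-2\eps p .
\end{gather*}
Lemma \ref{lem:tangent} now yields the vector fields and the first two columns. For $u=Xk$, differentiating \eqref{eq:P} gives $2k_su_s-P'(k)u=(X\lambda)k^2+2(Xp)k+XC$. For $X=Z$ and $X=W$ the left hand side is a polynomial in $k$, and its constant term is the third column. The next two columns follow from $X\rho=\langle u\rangle$ and $X\eps=\langle ku\rangle$ by integration by parts, using
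\begin{equation}\label{eq:moments}
\tfrac12\langle k^3\rangle=\lambda\rho+p,\qquad\tfrac34\langle k^4\rangle=4\lambda\eps+3p\rho+C .
\end{equation}
These identities express $\langle k_{ss}\rangle=0$ and $\langle k_s^2+kk_{ss}\rangle=0$. The last three columns follow from \eqref{eq:grq}.
\end{proof}

The combination $Y_0=pZ-\sigma W$ therefore satisfies
\begin{equation}\label{eq:Y0}
\begin{gathered}
Y_0\rho=0,\qquad Y_0\eps=q,\qquad Y_0p=-pr,\qquad Y_0\lambda=3q-\sigma r,\qquad Y_0\sigma=2q-\sigma r,\\
Y_0g=\sigma r,\qquad Y_0r=-6\sigma q,\qquad Y_0q=\sigma(r^2+4gq).
\end{gathered}
\end{equation}

\subsection{Reduction to classical elasticae}
The points of $\sP$ with $p=0$ are the classical periodic elasticae. The flow of $Z$ keeps $R$ fixed and leads to one of them unless $w=0$.

\begin{lem}\label{lem:orbit}
\begin{enumerate}[(i)]
\item If $w=0$, then $\sigma=d^2/4$, $R(y)=y^2(y+1)$, $m^2=1+d^2/4$ and $\rho=2\sgn m-m$.
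\item The sign of $w$ is constant along $Z$-orbits. An orbit with $w\neq0$ contains exactly one point with $p=0$, where $p$ changes from positive to negative with $Zp\neq0$. Let $\rho_0,\sigma_0$ be the values of $\rho,\sigma$ at this point. Then $\sigma$ increases from $\sigma_0$ to $\infty$ on both halves of the orbit, and
\begin{equation}\label{eq:rho}
\rho=\rho_0-\sgn(p)\int_{\sigma_0}^\sigma\frac{y\dd y}{2\sqrt{R(y)}} .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) Here $k+m$ has no zeros, and \eqref{eq:P} gives $(\log|k+m|)_{ss}=\frac14(m^2-k^2)$. Hence $2\eps=m^2$ and $\sigma=d^2/4$. Formula \eqref{eq:period} gives $4m^2-d^2=4$, and then $R$ is read off from \eqref{eq:Q}. Since $\mathrm ds=2\,\mathrm d\phi/|k+m|$, we have $\langle|k+m|\rangle=2$.

(ii) The sign of $w$ is determined by the discriminant of $R$. For $w\neq0$ the roots of $R$ are simple. No real root exceeds $\sigma$, because the real roots of $Q$ are nonnegative. Along the orbit we have $\dot\sigma=-2p$, $\dot p=-R'(\sigma)$ and $p^2=R(\sigma)$. By Lemma \ref{lem:compact} the orbit can be continued as long as $\sigma$ is bounded, since \eqref{eq:circle} would force a double root. So $\sigma$ descends from $\infty$ to the largest real root of $R$ and returns to $\infty$. Formula \eqref{eq:rho} follows from $\dot\rho=\sigma$.
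\end{proof}

Let $K,E$ be the complete elliptic integrals with parameter $M\in(0,1)$. The quotient $\chi=E/K$ decreases from $1$ to $0$ with negative derivative, and by \cite[\S19.8 and \S19.9]{DLMF}
\begin{equation}\label{eq:chi}
\sqrt{1-M}<\chi<\tfrac14\big(1+\sqrt{1-M}\big)^2<1-\tfrac M2 .
\end{equation}
By \eqref{eq:mdw}, $p=0$ means $m=0$ or $w=-d^2$.

In the first case $w>0$, and $k=2\alpha\sqrt M\operatorname{cn}(\alpha s\,|\,M)$ with $\alpha=2K/\pi$ is a \emph{wavelike} elastica. It has $\rho_0=0$, $\lambda=\alpha^2(2M-1)$, $\lambda^2+C=\alpha^4$ and $\eps=2\alpha^2(\chi-1+M)$. The roots of $R$ are
\begin{equation}\label{eq:wave}
\sigma_0=N=\alpha^2(1-2\chi),\qquad 2\alpha^2\big(1-M-\chi\pm i\sqrt{M(1-M)}\big).
\end{equation}

In the second case $k=\pm2\alpha\operatorname{dn}(\alpha s\,|\,M)$ with $\alpha=K/\pi$ is an \emph{orbitlike} elastica. It has $\rho_0=\pm1$, $\lambda=\alpha^2(2-M)$ and $\eps=2\alpha^2\chi$. The roots of $R$ are
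\begin{equation}\label{eq:orb}
\sigma_0=\alpha^2(2-M-2\chi),\qquad 2\alpha^2\big(\sqrt{1-M}-\chi\big),\qquad N=-2\alpha^2\big(\sqrt{1-M}+\chi\big).
\end{equation}

We extend $M,\alpha,\rho_0,\sigma_0$ to $\{w\ne0\}$ as constants along the $Z$-orbits. By \eqref{eq:chi} and Lemma \ref{lem:orbit}, we have $N<0<\sigma$ whenever $w\le0$, and $B$ always has the sign of $w$. For $w>0$, the signs of $p$ and $m$ agree, and $N$ has the sign of $M-M_8$, where $\chi(M_8)=\frac12$. The wavelike elastica with parameter $M_8$ is the figure eight, which we denote by $k_8$. It is the only point with $p=\sigma=0$. Since $Z\rho=\sigma$ and $W\rho=p$, we obtain
\begin{equation}\label{eq:drho}
\mathrm d\rho\neq0\quad\text{on }\sP\setminus\{k_8\}.
\end{equation}
On $\{w>0\}$ we use the coordinates $(M,t)$, where $t$ is the time along $Z$ from the wavelike elastica. The equations in the proof of Lemma \ref{lem:orbit} give
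\begin{equation}\label{eq:taylor}
p=-\alpha^4t+O(t^3),\qquad\sigma=N+\alpha^4t^2+O(t^4),\qquad\rho=Nt+\tfrac13\alpha^4t^3+O(t^5).
\end{equation}

\begin{lem}\label{lem:Y}
The field $Y=Y_0/B$ extends analytically to $\sP$ and satisfies $Y\rho=0$ and $Y\eps=N$. On $\{N=0\}\setminus\{k_8\}$ we have $r=B$ and $YN=\sigma>0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:orbit}(i), $\sigma-\frac14(d^2-w)$ vanishes on the regular level set $\{w=0\}$. So $B/w$ is analytic and equals $d^2/4$ there. On this set $q=r=0$, and \eqref{eq:Y0} and \eqref{eq:recover} give $Y_0\lambda=Y_0p=Y_0C=0$, that is, $Y_0=0$. Hence $Y$ is analytic. If $N=0$, then $r=B$ and $\sigma=m^2$, and $B\,Y_0N=Y_0q=\sigma B^2$.
\end{proof}

\section{The branches of closed curves}\label{sec:branches}

\subsection{The closing condition}
Let $k\in\sP$, $\theta=\int_0^sk$ and $\gamma_s=e^{i\theta}$. We recall the well known integration of \eqref{eq:EL}, see for example \cite{ACCG02}. The vector $F=(\frac12k^2-\lambda)\tau+k_s\nu$ satisfies $F_s=p\nu$. If $p\neq0$, then after a translation
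\begin{equation}\label{eq:gamma}
\gamma=\frac{F}{ip},\qquad\gamma(s+2\pi)=e^{2\pi i\rho}\gamma(s),\qquad \langle\gamma,\tau\rangle=\frac{k_s}p,\qquad\langle\gamma,\nu\rangle=\frac{\lambda-k^2/2}p .
\end{equation}
So $\gamma$ closes after $n$ periods with rotation index $\omega$ if and only if $\rho=\omega/n$. In this case
\begin{equation}\label{eq:b}
\sA=\pi nb,\qquad a=\frac bn,\qquad\text{where } b:=-\frac\sigma p .
\end{equation}
If $p=0$, then $F$ is constant and $\langle F,\gamma(s+2\pi)-\gamma(s)\rangle=-2\pi\sigma$. So among these solutions only $k_8$ can close. It remains to understand the level sets of $\rho$. Where $p\ne0$, we get from \eqref{eq:Y0} that
\begin{equation}\label{eq:Yb}
Yb=-\frac{2N}p,\qquad Y\eps=-\frac p2\,Yb .
\end{equation}

\subsection{The level sets of the mean curvature}
Fix a value of $\rho$. Let $\sC_\rho^\pm$ be the part of the level set on which $\pm m>0$. Let $T^\pm_\rho=\sC_\rho^\pm\cap\{w<0\}$, and let $T_\rho^0$ be the part of the level set on which $N>0$. We call these three sets the \emph{tails}.

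\begin{lem}\label{lem:tails}
Each tail is an arc parametrized by $M$, with $M\in(0,1)$ for $T^\pm_\rho$ and $M\in(M_8,1)$ for $T^0_\rho$. As $M\to1$, we have $\eps\to\infty$ and $-p/\sigma\to\rho-\rho_0$, where $\rho_0=\pm1$ on $T^\pm_\rho$ and $\rho_0=0$ on $T^0_\rho$.
\end{lem}
\begin{proof}
On the $Z$-orbits in question, $Z\rho=\sigma\geq\sigma_0>0$. By \eqref{eq:rho}, $\rho$ maps each of them diffeomorphically onto $\RR$. This gives the first claim.

Let $M\to1$. By \eqref{eq:wave} and \eqref{eq:orb}, the other two roots of $R$ are $o(\sigma_0)$. Thus $\sqrt{R(y)}/y=(1+o(1))\sqrt{y-\sigma_0}$ uniformly for $y\geq\sigma_0$. By \eqref{eq:rho} and \eqref{eq:recover}, both $\rho-\rho_0$ and $-p/\sigma$ equal $-\sgn(p)(1+o(1))\sqrt{\sigma-\sigma_0}$. Finally, $\eps=\frac12(g+\sigma)$ is at least its value at the classical elastica, which tends to infinity.
\end{proof}

\begin{prop}\label{prop:level}
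\begin{enumerate}[(i)]
\item For $0<\rho\neq1$, $\sC^+_\rho$ is an arc on which $N<0$ and $p\neq0$. The function $b$ is a coordinate on it and runs from $\frac1\rho$, where $k$ tends to the constant $\rho$, to $\frac1{\rho-1}$. The set $\sC_1^+$ consists of orbitlike elasticae.
\item For $\rho>0$, $\sC_\rho^-$ is an arc on which $p<0$ and $N$ changes sign once. On the part $N<0$, $b$ decreases from $\frac1{\rho+1}$ to a positive minimum. On the part $N>0$, it increases to $\frac1\rho$.
\item The set $\sC_0:=\sC_0^+\cup\{k_8\}\cup\sC_0^-$ is an analytic arc, tangent to $Z$ at $k_8$. Away from $k_8$ we have $N<0$ and $p\ne0$. The function $b$ extends by $b(k_8)=0$ to a coordinate with range $(-1,1)$, and $\pm b<0$ on $\sC_0^\pm$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: Compactness away from the tails.}
Fix $\rho\geq0$. Let $\mathcal K$ be the level set with $T^0_\rho$ and $T^\pm_\rho\cap\{M>\frac12\}$ removed. At most two of its points have $w=0$. At the other points $M$ is bounded away from $1$, so $g,r,q$ and $\sigma_0$ are bounded.

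We claim that $\sigma$ is bounded on $\mathcal K$. If $\sigma>0$, follow the $Z$-orbit towards the classical elastica until $\sigma$ equals $\sigma_1=\max\{\sigma_0,0\}$. At that point $\langle k\rangle^2\le2\eps=g+\sigma_1$ is bounded. By \eqref{eq:rho}, $\int_{\sigma_1}^\sigma yR(y)^{-1/2}\dd y$ is bounded as well. Since $R(y)\le c(1+y)^3$, the claim follows. Thus Lemma \ref{lem:compact} applies to every sequence in $\mathcal K$.
\smallskip

\textit{Step 2: Critical points of $\eps$.}
Let $\sC$ be $\sC^+_\rho$ or $\sC_\rho^-$ with $\rho>0$, or $\sC_0$. We show that $\sC$ is a one-dimensional submanifold, closed in $\sP$, and that every critical point of $\eps|_\sC$ is a strict local minimum. For $\rho>0$ this follows from \eqref{eq:drho} and Lemma \ref{lem:Y}, because $m=0$ implies $\rho=0$.

For $\rho=0$ it remains to look near $\{m=0\}=\{t=0\}$. By \eqref{eq:taylor}, $\sC_0$ is given there by $N+\frac13\alpha^4t^2+O(t^4)=0$. Since $\partial_MN\neq0$ at $M_8$, this is an analytic arc through $k_8$, tangent to $Z=\partial_t$. On it $\sigma=\frac23\alpha^4t^2+O(t^4)$, and so
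\begin{equation}\label{eq:beight}
b=\tfrac23t+O(t^3).
\end{equation}
By \eqref{eq:Yb}, $\mathrm d\eps/\mathrm dt=\frac13\alpha^4t+O(t^3)$. Hence $k_8$ is a strict local minimum.
\smallskip

\textit{Step 3: Ends.}
By Step 2, $\eps$ has no local maximum on $\sC$. So every component of $\sC$ is an open arc, and $\eps$ increases towards at least one of its ends. If the component contains a critical point, $\eps$ increases towards both ends. Each end leaves all compact subsets of $\sP$. By Step 1 and Lemma \ref{lem:tails}, it either follows a tail with $M\to1$ or converges to the constant $\rho$. In the second case $\eps$ tends to its lower bound $\rho^2/2$. Consequently, every end towards which $\eps$ increases is a tail.
\smallskip

\textit{Step 4: Counting components.}
On a $Z$-orbit with $N\geq0$, formula \eqref{eq:rho} shows that $\rho$ takes each real value once and that $\sgn\rho=-\sgn p=-\sgn m$.

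Let $\rho>0$. Then $N<0$ on $\sC^+_\rho$, and $T_\rho^+$ is the only tail in $\sC_\rho^+$. So $\sC^+_\rho$ is connected, and its other end converges to the constant. The set $\sC_\rho^-$ contains the tails $T^-_\rho$ and $T_\rho^0$ and exactly one point with $N=0$. The component of that point uses both tails, so there is no other component. In the same way, $\sC_0$ is connected with ends $T_0^\pm$, and $N<0$ on $\sC_0^\pm$.

For $m\neq0$, the equation $p=0$ holds only for orbitlike elasticae, where $\rho=\sgn m$. The positive ones form $T_1^+$ and tend to a constant as $M\to0$, so $\sC_1^+=T_1^+$. On $\sC^-_\rho$ with $\rho>0$, the function $p$ has no zero and is negative on $T_\rho^0$. The statements on $b$ now follow from \eqref{eq:Yb}, \eqref{eq:beight}, \eqref{eq:circle} and Lemma \ref{lem:tails}. The minimum in (ii) is positive because $\sigma>0$ there.
\end{proof}

By continuity along $\sC_0$, the curve of $k_8$ closes after one period and has zero area. With \eqref{eq:b}, this proves Theorem \ref{thm:class} up to the statements on index and nondegeneracy. The primary branches are $\sC^+_{\omega/n}$ and $\sC_0$, and the folded branches are $\sC^-_{\omega/n}$.

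We also record that, on all of $\sP$,
\begin{equation}\label{eq:signp}
\sgn p=\sgn(\sgn m-\rho).
\end{equation}
For $m=0$ this is clear, and by the symmetry $k\mapsto-k$ we may assume $m>0$. For $w<0$ it follows from \eqref{eq:rho}. On the connected set $\{m>0,\,w\geq0\}$ we have $p>0$, and $\rho\neq1$ by Proposition \ref{prop:level}(i). Since $\rho<1$ for $w=0$, we have $\rho<1$ on the whole set.

\section{The Morse index}\label{sec:index}

\subsection{The Jacobi operator}
Consider a variation $\varphi\nu+\zeta\tau$ of a solution of \eqref{eq:EL}. It preserves the arclength parameter if $\zeta_s=k\varphi$, and then it changes the curvature by
\begin{equation}\label{eq:u}
u=\varphi_{ss}+k^2\varphi+k_s\zeta .
\end{equation}
The $L^2$-gradient of $\sE+\lambda\sL+p\sA$ is $(k_{ss}+\frac12k^3-\lambda k-p)\nu$. So the second variation is $\int\varphi H\varphi\dd s$, where
\begin{gather*}
H\varphi=Ju=\varphi_{ssss}+(U\varphi_s)_s+V\varphi,\\
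U=\tfrac52k^2-\lambda,\qquad V=3k_s^2+4kk_{ss}+\tfrac32k^4-\lambda k^2 .
\end{gather*}
The linearized constraints on area and length are $\int\varphi=0$ and $\int k\varphi=0$.

The operator $H$ is defined for every $k\in\sP$. In this section, integrals are taken over $[0,2\pi]$. The system $\zeta_s=k\varphi$, $u=0$ has a three-dimensional solution space, which consists of the infinitesimal rigid motions. Let $\sR$ be the complexified space of their normal components. It has the basis $e^{i\theta},e^{-i\theta},\langle\gamma,\tau\rangle$, and $H$ vanishes on it. Taking $\zeta=\frac12k^2-\lambda$ shows that $k_s\in\sR$. If $p\neq0$, then $e^{i\theta},e^{-i\theta},k_s$ is a basis by \eqref{eq:gamma}.

\begin{lem}\label{lem:jacobi}
Let $\varphi$ be real and $2\pi$-periodic, with $\int k\varphi=0$ and $H\varphi=c_1k+c_2$. Then $u\in Xk+\RR k_s$ for a unique $X\in T_k\sP$, which depends linearly on $\varphi$ and satisfies
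\[
X\lambda=c_1,\qquad Xp=c_2,\qquad X\rho=0,\qquad 2\pi X\eps=p\int\varphi .
\]
Moreover, $X=0$ if and only if $\varphi\in\sR$.
\end{lem}
\begin{proof}
The functions $\zeta$ and $u$ are periodic, so Lemma \ref{lem:tangent} applies. Integrating \eqref{eq:u} by parts gives $\int u=0$ and $\int ku=\int(k_{ss}+\frac12k^3)\varphi=p\int\varphi$. The last claim holds because adding a constant to $\zeta$ adds a multiple of $k_s$ to $u$.
\end{proof}

For $\xi\in(0,1)$, let $\sH_\xi$ be the space of $\varphi\in W^{2,2}_{\rm loc}(\RR;\mathbb C)$ with $\varphi(s+2\pi)=e^{2\pi i\xi}\varphi(s)$. Let $\sH_0$ be the space of periodic $\varphi$ that are $L^2$-orthogonal to $1$, $k$ and $k_s$. We denote by $\iota_\xi$ the index on $\sH_\xi$ of the form
\[
\fh(\varphi,\psi)=\int\varphi_{ss}\bar\psi_{ss}-U\varphi_s\bar\psi_s+V\varphi\bar\psi .
\]
These forms have discrete spectrum and depend smoothly on $k\in\sP$. Here the spaces $\sH_0$ of nearby points are identified by $L^2$-orthogonal projection.

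\begin{lem}\label{lem:null}
Assume that $\xi\neq0$ or $N\neq0$. If $p=0$, then $\fh$ is nondegenerate on $\sH_\xi$. If $p\neq0$, its null space is spanned by those of the functions $e^{\pm i\theta}$ for which $\pm\rho\in\xi+\ZZ$. For $\xi=0$, they are to be corrected by multiples of $k_s$.
\end{lem}
\begin{proof}
We first show that a null vector $\varphi$ lies in $\sR$. If $\xi\neq0$, then $H\varphi=0$, and we can choose $\zeta$ with the same multiplier $e^{2\pi i\xi}$. By Lemma \ref{lem:tangent}, $(e^{2\pi i\xi}-1)u$ is a multiple of $k_s$. So $u$ is periodic and hence zero. If $\xi=0$, we may assume that $\varphi$ is real. Then $H\varphi=c_1k+c_2+c_3k_s$, and testing with $k_s$ gives $c_3=0$. Lemma \ref{lem:jacobi} gives $X\rho=X\eps=0$. By \eqref{eq:drho} and Lemma \ref{lem:Y}, $(\rho,\eps)$ are local coordinates where $N\neq0$. Thus $X=0$.

For $p\ne0$ the claim follows by inspecting the basis $e^{\pm i\theta},k_s$. Note that for $\rho\in\ZZ$ the curve closes after one period, so $e^{\pm i\theta}$ are orthogonal to $1$ and $k$.

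For $p=0$ we have $\gamma(s+2\pi)=\gamma(s)+v$ for some $v\in\RR^2$. The shift by $2\pi$ acts unipotently on $\sR$, which settles the case $\xi\neq0$. If $N\neq0$, then $v\ne0$. The periodic real elements of $\sR$ are then the functions $\langle c,\nu\rangle$ with $c\in\RR^2$. Those of mean zero form a line, which must be $\RR k_s$.
\end{proof}

\subsection{The index on one period}
We define a continuous function on $\sP$ by $\varrho=|\rho-\sgn m|$ for $m\neq0$ and $\varrho=1$ for $m=0$.

\begin{prop}\label{prop:index}
If $p\neq0$ and $N\neq0$, then for all $\xi\in[0,1)$
\begin{equation}\label{eq:iota}
\iota_\xi=\#\{x\in\xi+\ZZ:0<|x|<\varrho\}-\begin{cases}1&\text{if $\xi=0$ and $N>0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Fix $\xi$, and let $\Delta$ be the difference of the two sides. The set $\{N=0,\ \rho\in\ZZ\}$ is closed and discrete, so its complement $\sP'$ is connected. We show that $\Delta$ extends to a locally constant function on $\sP'$, and then evaluate it once.
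\smallskip

\textit{Step 1: Points with $p\neq0$, and with $N\neq0$ if $\xi=0$.}
By Lemma \ref{lem:null}, both sides of \eqref{eq:iota} are locally constant off the curves on which $\rho$ or $-\rho$ lies in $\xi+\ZZ$. Along such a curve the nullity is a constant $j\in\{1,2\}$, and $W$ is transversal to it because $W\rho=p$.

We compute the derivative $\dot\fh$ in the direction $W$ on the null space. The function $\varphi=e^{i\theta}$ satisfies $H\varphi=0$ for every $k\in\sP$. Hence $\dot H\varphi=-H(i\dot\theta\varphi)$, where $\dot\theta-ps$ is periodic. If $\psi\in\sR$ has the same multiplier as $\varphi$, the periodic part drops out after integration by parts, and
\[
\dot\fh(\varphi,\psi)=-ip\int\bar\psi\,H(s\varphi)=-ip\int\bar\psi\,\big(4\varphi_{sss}+2U\varphi_s+U_s\varphi\big).
\]
We have $\varphi_s=ik\varphi$ and $\varphi_{sss}=(ik_{ss}-3kk_s-ik^3)\varphi$. With \eqref{eq:moments}, this gives
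\[
\dot\fh(\varphi,\varphi)=p\int(k^3-2\lambda k)=4\pi p^2>0 .
\]
The same holds for $\bar\varphi$. If $j=2$, the mixed term vanishes, since for $\psi=\bar\varphi$ the integrand is the derivative of the periodic function $4\varphi\varphi_{ss}-2\varphi_s^2+U\varphi^2$. For $\xi=0$, the variation of the space $\sH_0$ does not contribute, because $H$ vanishes on the null space. Neither do the corrections by $k_s$, because $\dot\fh(k_s,\psi)=-\fh(\dot k_s,\psi)=0$ for periodic $\psi\in\sR$.

So the $j$ vanishing eigenvalues increase strictly along $W$. On the side to which $W$ points, $\iota_\xi$ has the same value as on the curve. On the other side it is larger by $j$. By \eqref{eq:signp} we have $W\varrho=-|p|$, so the right hand side of \eqref{eq:iota} behaves in the same way.
\smallskip

\textit{Step 2: Points with $p=0$.}
Here $\iota_\xi$ is locally constant by Lemma \ref{lem:null}. Near an orbitlike elastica, $\varrho$ is small and the count in \eqref{eq:iota} is zero. Near a wavelike elastica, \eqref{eq:taylor} gives $\varrho=1+N|t|+O(|t|^3)$ with $N\neq0$. So the count takes one value for all small $t\neq0$.
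\smallskip

\textit{Step 3: Points with $N=0$ and $\rho\notin\ZZ$, for $\xi=0$.}
Let $\tilde\sH$ be the space of periodic functions orthogonal to $k$ and $k_s$. We claim that $\fh$ is nondegenerate on $\tilde\sH$ at such a point. For a real null vector, Lemma \ref{lem:jacobi} gives $X\rho=Xp=0$. Now $Yp=-pr/B=-p\neq0$, so $Y$ spans the kernel of $\mathrm d\rho$, and $X=0$. The periodic elements of $\sR$ are the multiples of $k_s$, which proves the claim. Hence the index on $\tilde\sH$ is constant nearby.

At nearby points, differentiate the curves \eqref{eq:gamma} along $Y$. Since $Y\rho=0$, the variation field $\varphi\nu+\zeta\tau$ has periodic components, and $u=Yk$. After subtracting a multiple of $k_s$, we have $\varphi\in\tilde\sH$. Moreover, $H\varphi=(Y\lambda)k+Yp$, and $p\int\varphi=2\pi N$ by Lemma \ref{lem:jacobi}. For $N\neq0$, it follows that $\tilde\sH=\sH_0\oplus\mathbb C\varphi$ is an $\fh$-orthogonal decomposition, and
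\[
\fh(\varphi,\varphi)=Yp\int\varphi=-2\pi N\,\frac rB .
\]
As $r/B$ is close to $1$, the index $\iota_0$ is smaller by one on the side $N>0$. This agrees with \eqref{eq:iota}.
\smallskip

\textit{Step 4: Evaluation.}
Consider the wavelike elasticae as $M\to0$. Then $k/d\to\cos s$ smoothly, $d\to0$ and $\lambda\to-1$. So $H$ tends to $\partial_s^4+\partial_s^2$, which multiplies $e^{ixs}$ by $x^2(x^2-1)$. For small $M$ we conclude that $\iota_0=0$, and that $\iota_\xi=2$ if $\xi\neq0$. At nearby points with $p\neq0$ we have $N<0$, and $\varrho$ is slightly less than $1$. Hence $\Delta=0$.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem \ref{thm:class}]
Only the index and the nondegeneracy are left. The complex $2\pi n$-periodic functions split according to the multipliers $e^{2\pi i\xi}$ with $\xi=0,\frac1n,\dots,\frac{n-1}n$. This splitting is orthogonal for the second variation. The constraints only affect the part $\xi=0$, and $k_s$ is a null vector. So the index is $\sum_\xi\iota_\xi$.
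\smallskip

\textit{Step 1: Curves with $N\neq0$.}
These are nondegenerate by Lemma \ref{lem:null}. On the primary branch $n\varrho=|\omega-n|$, and on the folded branch $n\varrho=\omega+n$. By \eqref{eq:iota}, the index is $2n\varrho-2$ if $N<0$, and $2n\varrho-3$ if $N>0$.
\smallskip

\textit{Step 2: The turning point.}
By Lemmas \ref{lem:jacobi} and \ref{lem:null} and by \eqref{eq:drho}, the null space modulo $\sR$ has dimension at most one. Along the branch, the index is lower semicontinuous, and the sum of index and nullity is upper semicontinuous. Step 1 therefore shows that the turning point is degenerate and has index $2(\omega+n)-3$.
\smallskip

\textit{Step 3: The figure eight.}
By the same semicontinuity, it suffices to prove nondegeneracy. By Lemma \ref{lem:null}, we only have to consider real periodic $\varphi$ with $\int\varphi=\int k\varphi=0$ and $H\varphi=c_1k+c_2$. The normal component $f=\langle\gamma,\nu\rangle$ of the dilation satisfies $Hf=-2\lambda k$, as one sees by scaling \eqref{eq:EL} with $p=0$. Moreover, $\int kf=-2\pi$ and $\int f=0$. Hence $0=\int\varphi Hf=-2\pi c_1$.

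The vector $X$ of Lemma \ref{lem:jacobi} thus satisfies $X\sigma=X\lambda-X\eps=0$. By \eqref{eq:taylor}, $X=cZ$ for some $c\in\RR$. Let $\varphi_Z$ be the normal velocity at $t=0$ of the family of closed curves given by $\sC_0$. Then $\varphi-c\varphi_Z\in\sR$, and $\int\varphi_Z=-\frac{2\pi}3$ by \eqref{eq:b} and \eqref{eq:beight}. Rigid motions preserve the area, so $\int\varphi=0$ forces $c=0$.
\end{proof}

\section{Stable stationary solutions}\label{sec:stable}

\subsection{Prescribed length}
The function $r$ vanishes on $\{w=0\}$, so $h:=r/q=r/(NB)$ is analytic on $\{N<0\}$.

\begin{lem}\label{lem:h}
If $N<0$ and $w\neq0$, then $h<0$.
\end{lem}
\begin{proof}
The number $h$ is the sum of the reciprocals of the roots of $R$. For $w<0$, the first two roots in \eqref{eq:orb} have positive sum and negative product by \eqref{eq:chi}, and the third is negative. For $w>0$ we have $q<0$. Evaluating $r$ at the wavelike elastica gives $r=\alpha^4-N^2-4\eps N$. This is positive since $-\alpha^2<N<0$.
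\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The class contains $\Gamma_\omega(a)$, so it is not empty. For curves of constant speed, $\sL$, $\sA$ and $\omega$ are preserved under weak $W^{2,2}$-limits. So the direct method gives a global minimizer. At a local minimizer that is not a covered circle, the differentials of $\sL$ and $\sA$ are independent. By the multiplier rule and the usual regularity argument, it is an area constrained elastica of index zero. By Theorem \ref{thm:class}, every local minimizer equals $\Gamma_\omega(a)$.

On a primary branch we have $\sL\sE=(2\pi n)^2\eps$, which is analytic in $a$. Equations \eqref{eq:Yb} and \eqref{eq:Y0} give
\begin{equation}\label{eq:convex}
\mathsf E_\omega'(a)=-2\pi^2n^3p,\qquad\frac{\mathrm dp}{\mathrm db}=\frac{p^2h}2\quad\text{away from }k_8 .
\end{equation}
By Lemma \ref{lem:h}, $\mathsf E_\omega'$ is strictly increasing on each branch. At $a=\frac1\omega$ with $\omega\geq2$, the function $\mathsf E_\omega$ is continuous, and by \eqref{eq:circle} its slope jumps from a negative to a positive value.
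\end{proof}

\begin{rem}
By convexity, the pressurized ring energy $\sE+p\sA$ also has exactly one local minimizer for each length, rotation index and pressure $p$. For $\omega\geq1$, the one-sided tangents of $\mathsf E_\omega$ at the circle give the inequality
\[
\sL\int k^2\dd s-4\pi^2\omega^2\geq4\pi^2\max\big\{(2\omega+1)(1-\omega a),\,(2\omega-1)(\omega a-1)\big\}
\]
for all closed curves of rotation index $\omega$.
\end{rem}

\subsection{Penalized length}
For $\omega a\neq1$, let $\Lambda_\omega(a)$ be the product of the area of $\Gamma_\omega(a)$ and its multiplier $\lambda$ in \eqref{eq:EL}. This quantity is scale invariant, and on $\sP$ it equals $\pi n\lambda b$.

\begin{prop}\label{prop:Lambda}
We have $\Lambda_\omega(0)=0$, and $\Lambda_\omega'>0$ outside the interval $(0,\frac1\omega]$, which is understood to be empty for $\omega=0$. Moreover, $\Lambda_\omega\to-\infty$ as $a\to-1$, and for $\omega\neq1$, $\Lambda_\omega\to\infty$ as $a\to1$.

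For $\omega\geq1$, the function $\Lambda_\omega$ is strictly concave on $(0,\frac1\omega)$. Its left limit at $\frac1\omega$ is $\Lambda^-_\omega$, and for $\omega\geq2$ its right limit is $\Lambda^+_\omega$. The left limit of $\Lambda_\omega'$ at $\frac1\omega$ is negative for $\omega\le9$ and positive for $\omega\geq10$.
\end{prop}
\begin{proof}
\textit{Step 1: Monotonicity and limits.}
We have $\Lambda_\omega'=\frac12\pi n^2f$, where by \eqref{eq:Y0} and \eqref{eq:Yb}
\[
f:=2\,\frac{\mathrm d(\lambda b)}{\mathrm db}=2\lambda+3\sigma-h\sigma^2=g+6\sigma-h\sigma^2 .
\]
At $k_8$ we simply have $f=2\lambda$. If $\sigma\geq0$, then $f\geq2\lambda\geq2\eps>0$ by Lemma \ref{lem:h}. By \eqref{eq:signp} and Proposition \ref{prop:level}, $\sigma=-pb$ is negative exactly for $\omega\geq1$ and $0<a<\frac1\omega$. The limits at $a=\pm1$ follow from $\lambda\geq\eps\to\infty$, and those at $a=\frac1\omega$ from \eqref{eq:circle}.
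\smallskip

\textit{Step 2: Concavity.}
Let $0<a<\frac1\omega$. Then $p>0$, $w>0$ and $N\le\sigma<0$. Put $x=h\sigma$ and $x_0=hN=r/B$, so that $0<x\le x_0$. From \eqref{eq:Y0} we get $Y_0g=qx$, $Y_0\sigma=q(2-x)$ and $Y_0h=-\sigma(6+4gh+qh^3)$. Since $Y_0b=-2q/p$,
\[
\frac{\mathrm df}{\mathrm db}=-\frac p2\,x^3\,\Psi(x),\qquad\Psi(x):=\frac{12-9x+2x^2}{x^3}+1+\frac{6+4gh}{qh^3} .
\]
The last term of $\Psi$ is constant on the $Z$-orbit, and the first is decreasing on $(0,3)$. So it suffices to show that $x_0\le\frac32$ and $\Psi(x_0)>0$.

Both quantities are scale invariant. We evaluate them at the wavelike elastica, scaled so that $\alpha=1$. There
\[
B=N^2-2\lambda N+1,\qquad r=2B-(1-N^2),\qquad gN=1-2N^2-B .
\]
In particular $1-N^2=(2-x_0)B$. Inserting this gives
\[
x_0^3\Psi(x_0)=12-9x_0+2x_0^2+x_0^3+\frac{6N^2+4gNx_0}B=x_0(x_0-3)^2+\frac{6-4x_0}B .
\]
With $N=1-2\chi$ and $\lambda=2M-1$, we also find
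\[
(2x_0-3)B=4\big(3\chi^2-2(2-M)\chi+1-M\big).
\]
The right hand side is a convex function of $\chi$, and it is negative at $\chi=\sqrt{1-M}$ and at $\chi=1-\frac M2$. By \eqref{eq:chi}, $x_0<\frac32$, and hence $\Psi(x_0)>0$.
\smallskip

\textit{Step 3: The slope at the circle.}
As $a\nearrow\frac1\omega$, the nonreal roots of $R$ merge by \eqref{eq:circle}. Since $M<M_8$, it follows from \eqref{eq:wave} that $M\to0$. With $\chi=1-\frac M2+O(M^2)$ and the scaling of Step 2, we get $B=4M+O(M^2)$ and $1-N^2=2M+O(M^2)$. Thus $x_0\to\frac32$ and $h\to-\frac32$. By \eqref{eq:circle},
\[
f\to1+6(\rho^2-1)+\tfrac32(\rho^2-1)^2=\tfrac32\big((1+\rho^2)^2-\tfrac{10}3\big),\qquad\rho=\frac\omega{\omega+1}.
\]
This is increasing in $\omega$, and $(\frac{181}{100})^2<\frac{10}3<(\frac{221}{121})^2$.
\end{proof}

From now on, $\lambda$ denotes the fixed parameter in $\sE_\lambda$. Given $A$, let
\[
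j(L)=L^{-1}\mathsf E_\omega(4\pi A/L^2)+\lambda L
\]
be the least value of $\sE_\lambda$ at length $L$. If $A\ne0$ and $\omega a\ne1$, the minimizer has the multiplier $\Lambda_\omega(a)/A$. So $j'(L)=\lambda-\Lambda_\omega(a)/A$. In terms of the variable $a=4\pi A/L^2$, which has the sign of $A$, this reads
\begin{equation}\label{eq:j}
\frac{\mathrm dj}{\mathrm da}=\frac L{2aA}\big(\Lambda_\omega(a)-\lambda A\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The family $\Gamma_\omega$ is continuous. By Theorem \ref{thm:min}, the local minimizers of $\sE_\lambda$ with area $A$ therefore correspond exactly to the local minima of $j$. If $A=0$, then $j$ has a single critical point, which is its minimum. If $A\ne0$, then by \eqref{eq:j} the local minima are the points where $\Lambda_\omega-\lambda A$ changes from negative to positive. For $\omega=1$, the endpoint $a=1$ is a local minimum whenever $A>0$, because $\Lambda_1^-<0$.

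For $\omega\geq1$, let $\Lambda^*_\omega$ be the supremum of $\Lambda_\omega$ on $(-1,\frac1\omega)$. By Proposition \ref{prop:Lambda}, for $\omega\geq10$ the function increases on this interval from $-\infty$ to $\Lambda_\omega^-$. For $\omega\le9$, it increases to a positive maximum at some $a^*_\omega\in(0,\frac1\omega)$ and then decreases to $\Lambda^-_\omega$. The increasing part gives (i), the point $a=\frac1\omega$ gives (ii), and the interval $(\frac1\omega,1)$ gives (iii). For $\omega=0$, the function $\Lambda_0$ is an increasing bijection onto $\RR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HSW}]
The profile is $j$ with $\omega=1$, $A=\pi$ and $\lambda=0$. On $(0,1)$, the function $\Lambda_1$ is strictly concave, starts at $0$ with positive slope and tends to $-\frac{5\pi}2$. So it has exactly one zero there, where it changes from positive to negative. The claims follow from \eqref{eq:j} and Theorem \ref{thm:min}, since $\Gamma_1(a)$ has mode $2$.
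\end{proof}

We call a stationary solution of \eqref{eq:flow} \emph{linearly unstable} if $\int\varphi H\varphi\dd s<0$ for some smooth $\varphi$ with $\int\varphi\dd s=0$. Here and below, integrals are over the whole curve.

\begin{lem}\label{lem:dich}
If $\lambda>0$ and $(\omega,\lambda A)$ is not exceptional, then every stationary solution in $\sX$ is a local minimizer or linearly unstable.
\end{lem}
\begin{proof}
Curves of positive index are linearly unstable. A noncircular stationary solution of index zero that is not a local minimizer is $\Gamma_\omega(a)$ with $1\le\omega\le9$ and $a^*_\omega<a<\frac1\omega$. There $j''<0$, and the family of minimizers with area $A$ provides $\varphi$.

On the $\omega$-fold circle, $H$ multiplies $\cos(xs)$ by $(x^2-k^2)(x^2-\frac32k^2+\lambda)$, and $\lambda/k^2=\lambda A/(\pi\omega)$. If $\lambda A<\Lambda_\omega^-$, this factor is negative for $x=(1+\frac1\omega)k$. If $\lambda A>\Lambda^+_\omega$, it is negative for $x=(1-\frac1\omega)k$.
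\end{proof}

\section{Generic convergence}\label{sec:generic}

Let $\lambda>0$. Besides the convergence theorem quoted in the introduction, we use two facts about \eqref{eq:flow}. First, on compact time intervals the solution depends smoothly on the initial datum. This is the standard consequence of its construction by the inverse function theorem in \cite[Appendix A]{L24}. Second, the constrained \L ojasiewicz--Simon inequality \cite[Section 6.2]{L24} implies that all stationary solutions in $\sX$ that are sufficiently $W^{4,2}$-close to a given one have the same energy $\sE_\lambda$.

\subsection{Unstable equilibria are avoided}
We adapt a familiar argument from parabolic dynamics, compare \cite[Chapter 6]{H81}. It combines an invariant cone with backward uniqueness for the adjoint equation.

\begin{lem}\label{lem:dense}
Let $\gamma$ solve \eqref{eq:flow} and let $T>0$. Consider all smooth paths in $\sX$ through $\gamma(0)$, and the normal components $\varphi(t)$ of the resulting variations of the solution. Then the functions $\varphi(T)$ are dense in $\{\varphi\in L^2:\int\varphi\dd s=0\}$.
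\end{lem}
\begin{proof}
We parametrize the solutions with zero tangential velocity. A normal variation changes $k$ by $\varphi_{ss}+k^2\varphi$ and $\partial_s$ by $k\varphi\,\partial_s$. So the linearized equation has the form
\[
\varphi_t=\partial_s^6\varphi+\partial_s^2(\beta\,\partial_s^2\varphi)+D\varphi,
\]
where $\beta$ is smooth and $D$ has order at most three and smooth coefficients. Every smooth $\varphi(0)$ of mean zero occurs. The adjoint equation, which keeps $\int\varphi\psi\dd s$ constant, has the same form in the reversed time $T-t$. Constants solve it, since every solution of \eqref{eq:flow} preserves its area.

Suppose that $\psi(T)\in L^2$ is orthogonal to all $\varphi(T)$, and solve the adjoint equation. Then $\psi(0)$ is a constant. After subtracting it, we have to show that $\psi(0)=0$ implies $\psi\equiv0$.

We use the Dirichlet quotient, as in \cite{BT73}. Denote the derivative in reversed time by a prime, and write $\psi'=-S\psi+\tilde D\psi$. Here $S=-\partial_s^6-\partial_s^2\beta\,\partial_s^2+c$ is symmetric, and for large $c$ it is coercive on $W^{3,2}$, while $\tilde D$ has order at most three. As long as $\psi\neq0$, the quotient $\mathcal N=\langle S\psi,\psi\rangle/\|\psi\|^2$ in $L^2(\mathrm ds)$ satisfies
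\[
\mathcal N'\le\frac{-2\|(S-\mathcal N)\psi\|^2+2\langle(S-\mathcal N)\psi,\tilde D\psi\rangle}{\|\psi\|^2}+c\,\mathcal N\le c'\mathcal N .
\]
Hence $(\log\|\psi\|)'$ stays bounded, and a nonzero solution cannot vanish in finite time.
\end{proof}

For a stationary solution $\gamma_*$, a \emph{$\delta$-graph} over $\gamma_*$ is a reparametrization of $\gamma_*+f\nu_*$ with $\|f\|_{C^{10}}\le\delta$, where the norm refers to the arclength of $\gamma_*$. For small $\delta$, the implicit function theorem shows that $f$ is unique up to the finitely many deck transformations of $\gamma_*$, and that it depends smoothly on the curve.

\begin{prop}\label{prop:cone}
Let $\gamma_*\in\sX$ be linearly unstable. Then there is $\delta>0$ such that for every $T>0$, the set $S_T$ of initial data in $\sX$ whose solution is a $\delta$-graph over $\gamma_*$ for all $t\geq T$ is nowhere dense.
\end{prop}
\begin{proof}
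\textit{Step 1: The equation for differences.}
We use the arclength of $\gamma_*$ and the unknown $z=f-\frac12k_*f^2$. Since $\sA(\gamma_*+f\nu_*)=A-\int z\dd s$, it has mean zero. It solves an autonomous sixth order equation whose linearization at $z=0$ is $z_t=\partial_s^2Hz$. For two solutions starting in $S_T$, the difference $v$ of their functions $z$ therefore satisfies
\[
v_t=\partial_s^2Hv+\sum_{l=0}^6c_l\,\partial_s^lv,\qquad\|c_l(t)\|_{C^4}\le c\,\delta\qquad(t\geq T).
\]

\textit{Step 2: An invariant cone.}
On functions of mean zero we use the inner product $\int v\,(-\partial_s^2)^{-1}\tilde v\dd s$, with norm $\|\cdot\|$. For this product, $\partial_s^2H$ is self-adjoint with compact resolvent, and its quadratic form is $-\fh(v):=-\int vHv\dd s$. It has finitely many positive eigenvalues, and at least one by assumption. Let $\mu$ be the smallest of them. Write $v=v_++v_-$ according to the positive and the nonpositive spectrum. Then $-\fh(v_+)\geq\mu\|v_+\|^2$ and $\fh(v_-)\geq0$. Finite dimensionality and G\aa rding's inequality give
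\[
\|v_+\|^2_{W^{2,2}}\le c\|v_+\|^2,\qquad\|v_-\|_{W^{2,2}}^2\le c\big(\fh(v_-)+\|v_-\|^2\big).
\]
Let $\Phi=\|v_+\|^2-\|v_-\|^2$. We test the equation with $v_+-v_-$ and integrate the error terms by parts at most four times. For small $\delta$, this yields
\begin{align*}
\tfrac12\Phi_t&\geq-\fh(v_+)+\fh(v_-)-c\,\delta\big(\|v_+\|_{W^{2,2}}^2+\|v_-\|_{W^{2,2}}^2\big)\\
&\geq(\mu-c'\delta)\|v_+\|^2-c'\delta\|v_-\|^2\geq\tfrac\mu2\,\Phi .
\end{align*}
Since $v$ is bounded for all $t\geq T$, we conclude that $\|v_+(T)\|\le\|v_-(T)\|$.
\smallskip

\textit{Step 3: Conclusion.}
The set $S_T$ is closed by continuous dependence. Suppose that it has an interior point. Taking difference quotients along smooth paths through this point, we see that all variations $v$ of $z(T)$ satisfy $\|v_+\|\le\|v_-\|$. They are related to the normal variations of $\gamma(T)$ by $v\dd s_{\gamma_*}=\varphi\dd s_{\gamma(T)}$. By Lemma \ref{lem:dense}, they are dense among the $L^2$-functions of mean zero. This contradicts the existence of a positive eigenvalue.
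\end{proof}

\subsection{Proof of generic convergence}
\begin{proof}[Proof of Theorem \ref{thm:generic}]
\textit{Step 1: Density.}
The space $\sX$ is a closed subset of an open subset of a separable Fr\'echet space. So it is a Baire space with a countable base. For each linearly unstable $\gamma_*$, the $\delta$-graphs of Proposition \ref{prop:cone} form a neighborhood of $\gamma_*$ that is invariant under reparametrization. The interiors of countably many of these neighborhoods cover all linearly unstable stationary solutions.

If a solution has a linearly unstable limit, its initial datum thus lies in one of the corresponding sets $S_T$ with $T\in\mathbb N$. By Proposition \ref{prop:cone}, such data form a meagre set. Every other solution converges to a local minimizer, by \cite[Theorem 1.1]{L24} and Lemma \ref{lem:dich}.
\smallskip

\textit{Step 2: A trapping region.}
Let $\gamma_*$ be a local minimizer of length $L_*$. By the proof of Theorem \ref{thm:stable}, $L_*$ is a strict local minimum of $j$. Choose a compact interval $I$ that is a neighborhood of $L_*$ in the domain of $j$ and on which $L_*$ is the only minimum point. Since $\sE_\lambda\geq j(\sL)$, for small $\eta>0$ the set
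\[
\mathcal U_\eta=\{\gamma\in\sX:\sL(\gamma)\in I,\ \sE_\lambda(\gamma)<j(L_*)+\eta\}
\]
contains no curve whose length lies in the relative boundary of $I$. So it is open and invariant under the flow.
\smallskip

\textit{Step 3: Openness.}
We claim that for small $\eta$, every stationary solution in $\mathcal U_\eta$ is congruent to $\gamma_*$. On $\mathcal U_\eta$, the length is bounded from above and below, and $\|k\|_{L^2}$ is bounded. Testing \eqref{eq:EL} with $k-2\pi\omega/\sL$ gives
\[
\|k_s\|_{L^2}^2\le c\big(1+\|k\|_{L^\infty}^2\big)\le c'\big(1+\|k_s\|_{L^2}\big).
\]
This bounds $k$, and then $p$ and all derivatives of $k$. Hence stationary solutions in $\mathcal U_\eta$ with $\eta\to0$ subconverge smoothly, after translation and reparametrization. The limit has length in $I$ and energy $j(L_*)$. By the \L ojasiewicz--Simon inequality, the curves of the subsequence eventually have energy $j(L_*)$ too. They then have length $L_*$, and they are congruent to $\gamma_*$ by Theorem \ref{thm:min}. This proves the claim.

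It follows that a solution converges to $\gamma_*$, up to congruence and reparametrization, if and only if it enters $\mathcal U_\eta$. By continuous dependence, this is an open condition on the initial datum.
\end{proof}

\begin{rem}
In the fourteen exceptional cases, Lemma \ref{lem:dich} misses a single curve, namely $\Gamma_\omega(a_\omega^*)$ or the $\omega$-fold circle. The proof then shows that a residual set of initial data converges to this curve or to the local minimizer. We do not decide whether this curve attracts an open set.
\end{rem}

\end{document}
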